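# Stochastic heat equations with stable noise: all dimensions, Osgood growth, and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global weak existence for $\partial_tu=\frac12\Delta u+b(u)+\sigma(u)\dot L$ on an arbitrary open subset of $\mathbb R^d$. The noise may be any strictly $\alpha$-stable white noise with $0<\alpha<\min(2,1+2/d)$. The coefficients are merely continuous and may grow like $|u|\log|u|$ and $|u|(\log|u|)^\beta$ respectively, where $\beta=\frac{d+2}{2\alpha}-\frac d2$. More generally, an Osgood condition suffices, and it is sharp for one-sided noise with $\alpha<1$. For log-Lipschitz coefficients we prove strong existence and pathwise uniqueness. For Lipschitz coefficients on $\mathbb R^d$ we prove uniqueness among all mild solutions.

## 1. Introduction

We study
$$\partial_tu=\tfrac12\Delta u+b(u)+\sigma(u)\dot L\quad\text{on }(0,\infty)\times D,\qquad u(0)=u_0, \tag{1}$$
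with zero Dirichlet conditions, where $\dot L$ is a pure-jump Lévy space–time white noise.

### 1.1 Previous results

For general continuous coefficients and stable noise, the best known result is due to Jiménez [10, Theorems 1.3 and 1.4]. It gives weak existence when $D=(0,1)$, the noise is symmetric $\alpha$-stable with $1<\alpha<2$, $u_0$ is bounded, and $b,\sigma$ have linear growth. It extends work of Wang, Yan and Zhou [17] on truncated noise.

For one-sided noise and $\sigma$ a power, nonnegative solutions were constructed by Mueller [13] and Mytnik [14]. Yang and Zhou [18] prove pathwise uniqueness in part of that setting.

For Lipschitz coefficients on bounded domains, see Balan [1] and Chong, Dalang and Humeau [6]. On $\mathbb R^d$, Chong [4] proved existence for Lipschitz $\sigma$ and left uniqueness open. Berger, Chong and Lacoin [2] proved uniqueness for linear $\sigma$.

Jiménez lists four open problems: higher dimensions, superlinear growth, strong existence, and uniqueness on $\mathbb R^d$ for Lipschitz $\sigma$. We address all four.

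### 1.2 Setting

Let $D\subset\mathbb R^d$ be any nonempty open set. Put $g_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. Let $G_t(x,y)\le g_t(x-y)$ be the Dirichlet heat kernel and $P_t$ its semigroup. Kernels vanish for $t\le0$, and functions on $D$ are extended by zero.

The initial datum is a signed Radon measure on $D$ with $\int(1+|y|)^{-m_0}|u_0|(dy)<\infty$ for some $m_0\ge0$. Put $U_0(t,x)=\int G_t(x,y)\,u_0(dy)$.

**The noise.** Let $N$ be an $(\mathcal F_t)$-Poisson random measure with intensity $ds\,dy\,\nu(dz)$, and $\tilde N$ its compensated version. For each threshold $r>0$, write the noise as
$$L(ds,dy)=a_r\,ds\,dy+\int_{|z|\le r}z\,\tilde N(ds,dy,dz)+\int_{|z|>r}z\,N(ds,dy,dz).$$
We assume that, for some $0<\alpha_0\le\alpha<\min(2,1+2/d)$,
$$\nu(|z|>r)+|a_r|/r\le C\,\Psi(1/r)\quad(r>0),\qquad \Psi(x):=x^\alpha+x^{\alpha_0}. \tag{N}$$
Every strictly $\alpha$-stable noise with index in this range satisfies (N) with $\alpha_0=\alpha$. Condition (N) also holds if
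$$\int_{|z|\le1}|z|^\alpha\,d\nu+\int_{|z|>1}|z|^{\alpha_0}\,d\nu<\infty$$
for some $\alpha_0\le\min(\alpha,1)$, provided there is no drift when $\alpha<1$. In contrast with [4], $\alpha_0$ may be arbitrarily small. Set
$$\bar\alpha=\max(\alpha,1),\qquad \beta=\frac{d+2}{2\alpha}-\frac d2>0 .$$

**Growth.** Let $h:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing. Condition **(H)** requires
$$\int_1^\infty\frac{dr}{r\,h(r)}=\infty,\qquad h(r)=r^{o(1)}\quad(r\to\infty).$$
If $D$ is unbounded, (H) also requires $h(\Phi_t(r))=r^{o(1)}$ for each $t>0$, where $\Phi_t$ is the flow of $\dot r=rh(r)$.

Constants satisfy (H) on every $D$. So does any such $h$ that equals $C\log r\,\log_2r\cdots\log_kr$ for large $r$, where $\log_k$ is the iterated logarithm. Indeed, then $\log_k\Phi_t(r)=e^{Ct}\log_kr$, so $\log\Phi_t(r)=r^{o(1)}$.

**Solutions.** A *mild solution* is a predictable field $u$ such that, for every $t>0$ and $x\in D$, almost surely
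$$\int_0^t\!\!\int_D\Big[G_{t-s}(x,y)|b(u(s,y))|+\Psi\big(G_{t-s}(x,y)|\sigma(u(s,y))|\big)\Big]ds\,dy<\infty, \tag{2}$$
$$u(t,x)=U_0(t,x)+\int_0^t\!\!\int_DG_{t-s}(x,y)\big[b(u(s,y))\,ds\,dy+\sigma(u(s,y))L(ds,dy)\big]. \tag{3}$$
For symmetric stable noise, (2) is exactly the condition for the integrals in (3) to exist; see [10, §1.2].

We call $u$ *tempered* if there are $q>\bar\alpha$ and $a\ge0$ such that $\int_0^T\!\int_De^{-a|x|}|u|^q<\infty$ a.s. for all $T$.

Let $\phi(x)=\exp(-3\sqrt{1+|x|^2})$. Define $\mathbb H_{-r}$ as the completion of $L^2(D)$ under
$$\|v\|_{-r}^2=\int_0^1t^{r-1}\|\phi P_tv\|_{L^2(D)}^2\,dt .$$
For bounded $D$ this is equivalent to $\sum_k\lambda_k^{-r}\langle v,e_k\rangle^2$, where $(\lambda_k,e_k)$ are the Dirichlet eigenpairs. So it is the Sobolev space used in [10]. For $r>d/2$ it contains $u_0$ and $L^1(D,\phi\,dx)$; see §4.4.

### 1.3 Results

Condition (N) is assumed throughout.

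**Theorem 1 (existence).** Let $h$ satisfy (H). Let $b,\sigma$ be continuous, with
$$|b(u)|\le(1+|u|)\,h(|u|),\qquad|\sigma(u)|\le(1+|u|)\,h(|u|)^\beta. \tag{4}$$
Then, on some stochastic basis carrying the noise, (1) has a global tempered mild solution $u$.

Moreover, for every $r>d/2$ there is an adapted càdlàg $\mathbb H_{-r}$-valued process $X$ with $X_0=u_0$ and $X_t=u(t,\cdot)\in L^1(D,\phi\,dx)$ a.s. for each $t>0$. If $\varphi\in C_c^\infty(D)$, or if $D$ is bounded and $\varphi$ is a Dirichlet eigenfunction, then a.s., for all $t$,
$$\langle X_t,\varphi\rangle=\langle u_0,\varphi\rangle+\tfrac12\int_0^t\langle X_s,\Delta\varphi\rangle ds+\int_0^t\!\!\int_D\varphi\,\big[b(u)\,ds\,dy+\sigma(u)\,dL\big]. \tag{5}$$

Both main theorems of [10] are contained in the special case where $D=(0,1)$, $h$ is constant, $u_0$ is bounded and $L$ is symmetric stable with $\alpha>1$.

**Theorem 2 (strong existence and uniqueness).**

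(a) Suppose that for all $u\ne v$, with $\mathsf L=\log(e+|u|+|v|+|u-v|^{-1})$,
$$|b(u)-b(v)|\le C|u-v|\,\mathsf L,\qquad|\sigma(u)-\sigma(v)|\le C|u-v|\,\mathsf L^\beta. \tag{6}$$
Then, on every stochastic basis carrying the noise, there is a solution as in Theorem 1 that is adapted to the filtration of the noise. Any two tempered mild solutions are modifications of each other.

(b) If $D=\mathbb R^d$ and $b,\sigma$ are globally Lipschitz, then any two mild solutions are modifications of each other. No growth or moment condition beyond (2) is imposed.

Part (a) covers $b(u)=u\log|u|$ together with $\sigma(u)=u(1+|\log|u||)^\beta$.

**Theorem 3 (sharpness).** Let $0<\alpha<1$ and $L=\int z\,dN$, where $\nu(dz)=\alpha z^{-1-\alpha}\mathbf 1_{z>0}\,dz$. Let $h\ge1$ be continuous and nondecreasing with $\int_1^\infty\frac{dr}{rh(r)}<\infty$. Suppose that $u_0\ge0$, $b\ge0$ and $\sigma(u)\ge(1+|u|)h(|u|)^\beta$. Then there is no $T>0$ for which (1) has a mild solution on $(0,T]\times D$.

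For this noise, any $D$, $u_0\geq0$, $b=0$ and $\sigma(u)=(1+|u|)\log^\theta(e+|u|)$, a global solution therefore exists **if and only if** $\theta\le\beta$.

The restriction $\alpha<1+2/d$ cannot be removed, since otherwise (2) fails for $\sigma\equiv1$. We do not claim that $\beta$ is optimal for symmetric noise or for $\alpha\ge1$. The results of [13, 14, 18] exploit positivity and are not contained in ours. For other explosion results with Lévy noise, see [12].

### 1.4 Method

The key estimate, Proposition 5, says that a noise coefficient of slope $\lambda^\beta$ causes growth at rate at most $C\lambda$. To prove it, we take $L^q$ norms with $q>\alpha$ on parabolic cells and sum their moments of order $p<\alpha$. This closes a contraction without truncating the noise.

The idea of tracking the dependence on the slope is taken from the Gaussian theory [7, 3]. Formally setting $\alpha=2$ and $d=1$ gives $\beta=1/4$, the exponent of Dalang, Khoshnevisan and Zhang [7].

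## 2. Linear estimates

Fix $T>0$ and
$$q\in\big(\bar\alpha,\min(2,1+2/d)\big),\qquad\gamma=q/\bar\alpha\in(1,2),\qquad p=\tfrac12\min(\alpha_0,1).$$
Then $g\in L^q((0,T)\times\mathbb R^d)$, and the $p$-th power of a norm is subadditive. Constants may depend on $T$, $q$ and the data. Let $\|\cdot\|_r$ denote the (quasi-)norm of $L^r((0,T)\times D)$.

For a pair of fields $\mathbf F=(B,S)$, write
$$|\mathbf F|=|B|+|S|,\qquad\mathbf F\,dY=B\,ds\,dy+S\,dL,\qquad\mathcal N(\mathbf F)=\|B\|_1+\|S\|_\alpha+\|S\|_{\alpha_0}.$$
Put $\mathbf f=(b,\sigma)$.

The next lemma is a variant of inequalities of Giné–Marcus [8] and Rosiński–Woyczyński [16].

**Lemma 4.** Let $\mathcal E=L^{q'}(\mu)$ be separable, with $\mu$ $\sigma$-finite and $\bar\alpha<q'\le2$. Let $\kappa:(0,T)\times D\to\mathcal E$ be measurable. Let $\mathbf F$ be predictable, with $\mathcal N_*:=\mathcal N(\|\kappa\|_{\mathcal E}\mathbf F)<\infty$ a.s.

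Then $I=\int\kappa\,\mathbf F\,dY$ is a well-defined random element of $\mathcal E$. It agrees $\mu$-a.e. with the scalar integrals and commutes with bounded linear maps between such spaces. Moreover,
$$\mathbb P(\|I\|_{\mathcal E}>\varepsilon)\le C\,\mathbb E\big[1\wedge(\mathcal N_*/\varepsilon)^{2p}\big],\qquad\mathbb E\|I\|_{\mathcal E}^p\le C\,\mathbb E\,\mathcal N_*^p, \tag{7}$$
where $C$ depends only on $q'$ and (N).

*Proof.* The $B$-term is a Bochner integral of norm at most $\mathcal N_*$, so assume $B=0$. Put $H=\kappa S$. On $\{H\neq0\}$ use the predictable threshold $r=\varepsilon/\|H\|$:
$$I=\int Ha_r\,ds\,dy+\iint_{|z|\le r}Hz\,d\tilde N+\iint_{|z|>r}Hz\,dN. \tag{8}$$
Let $\Theta_t=\int_0^t\!\int_D\Psi(\|H\|/\varepsilon)$. Integrating (N) gives $\int_{|z|\le r}|z|^{q'}d\nu\le Cr^{q'}\Psi(1/r)$. Hence, up to time $t$,
$$\int\|H\||a_r|\le C\varepsilon\Theta_t,\qquad\iint_{|z|\le r}\|Hz\|^{q'}d\nu\le C\varepsilon^{q'}\Theta_t,\qquad\int\nu(|z|>r)\le C\Theta_t.$$
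So the first term of (8) is a Bochner integral and the third is a finite sum.

For the second term, use the scalar Burkholder–Davis–Gundy bound
$$\mathbb E\Big|\int W\,d\tilde N\Big|^{q'}\le C\,\mathbb E\int|W|^{q'}ds\,dy\,d\nu$$
and integrate it against $\mu$. The term, stopped at a stopping time $\tau$, then has $q'$-th moment in $\mathcal E$ at most $C\varepsilon^{q'}\mathbb E\Theta_\tau$. This defines it by localization.

The sum (8) is the same for any two predictable thresholds for which the three displayed integrals are finite. Indeed, $\|Hz\|$ is integrable between the two thresholds, and $a_{r'}-a_r=\int_{r<|z|\le r'}z\,d\nu$. The statements on scalar integrals and linear maps follow, because they hold term by term.

Now let $\tau$ be the first time $\Theta$ reaches $1$, capped at $T$. By Markov's inequality,
$$\mathbb P(\|I\|>2\varepsilon)\le\mathbb P(\Theta_T\ge1)+C\,\mathbb E\Theta_\tau\le C\,\mathbb E[1\wedge\Theta_T].$$
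Since $\Theta_T\le\Psi(\mathcal N_*/\varepsilon)$, this gives the first bound. Integrating it against $p\varepsilon^{p-1}d\varepsilon$ gives the second. ∎

Let $K$ be any measurable kernel with $0\le K_t(x,y)\le G_t(x,y)$, and set
$$\mathcal K\mathbf F(t,x)=\int K_{t-s}(x,y)\,\mathbf F(s,y)\,dY .$$
The constants below do not depend on $K$.

A *weight* is a positive continuous function $\rho$ on $[0,T)\times\mathbb R^d$ such that
$$\rho(t,x)\le C_\rho\,\rho(s,y)\,e^{|x-y|^2/4(t-s)}\qquad(s<t).$$
We use two examples. The function $e^{-a|x-j|}$ is a weight with $C_\rho=e^{a^2T}$, for every $j\in\mathbb R^d$. By Cauchy–Schwarz, $e^{-|x|^2/4(T-t)}$ is a weight with $C_\rho=1$.

For any weight, $\rho(t,x)K_{t-s}(x,y)\le C\rho(s,y)g_{2(t-s)}(x-y)$. By Lemma 4, $\mathcal N(\rho\mathbf F)<\infty$ a.s. implies $\|\rho\,\mathcal K\mathbf F\|_q<\infty$ a.s., and
$$\mathbb E\|\rho\,\mathcal K\mathbf F\|_q^p\le C\,\mathbb E\,\mathcal N(\rho\mathbf F)^p. \tag{9}$$

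Write $\|v\|_{(a,j)}=\|e^{-a|x-j|}v\|_q$ and $\|v\|_{(a)}=\|v\|_{(a,0)}$. By Hölder's inequality,
$$|\mathbf F|\le V^\gamma\quad\Longrightarrow\quad\mathcal N(e^{-(2a+1)|y-j|}\mathbf F)\le C\|e^{-2a|y-j|}\mathbf F\|_{\bar\alpha}\le C\|V\|_{(a,j)}^\gamma. \tag{10}$$
By Minkowski's inequality,
$$\|U_0\|_{(1,j)}\le C\int e^{-|y-j|}\,|u_0|(dy)\le C(1+|j|)^{m_0}. \tag{11}$$

**Proposition 5.** Let $\rho$ be a weight and $\lambda\ge1$. Let $w$ and $\mathbf F=(B,S)$ be predictable, and let $f$ be measurable. Suppose that $w$ vanishes outside a deterministic time interval $[t_1,t_1+\delta]$, that $\|\rho w\|_q<\infty$ a.s., and that a.e.
$$|w|\le|f|+|\mathcal K\mathbf F|,\qquad|B|\le\lambda|w|,\qquad|S|\le\lambda^\beta|w|.$$
Then, for every $j\in\mathbb R^d$,
$$\mathbb E\|e^{-|x-j|}\rho w\|_q^p\le C\lambda^{1+d/2}e^{C\lambda\delta}\,\mathbb E\|\rho f\|_q^p,$$
where $C$ depends only on $d,q,T,C_\rho$ and (N).

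*Proof.* We may assume that $f$ also vanishes outside $[t_1,t_1+\delta]$. The hypotheses are preserved when $w$ and $\mathbf F$ are multiplied by $\mathbf 1_{[0,\tau]}$ for a stopping time $\tau$. By monotone convergence, we may therefore assume that $\|\rho w\|_q$ is bounded.

For $\theta\ge9$ put
$$\tilde\rho(t,x)=e^{-\theta\lambda(t-t_1)-|x-j|}\rho(t,x),\qquad\Gamma_\theta(t,x)=e^{-\theta t+|x|}g_{2t}(x).$$
Then
$$\tilde\rho(t,x)K_{t-s}(x,y)\le C\tilde\rho(s,y)\,\lambda^{d/2}\,\Gamma_\theta\big(\lambda(t-s),\sqrt\lambda(x-y)\big).$$
For $n\in\mathbb Z^{d+1}$ let $c_\theta(n)=\|\Gamma_\theta\|_{L^q(n+[-1,1]^{d+1})}$. Since $\Gamma_9\le Ce^{-t-|x|}g_{4t}(x)$, we have $c_9(n)\le Ce^{-|n|}$. By dominated convergence, $\sum_nc_\theta(n)^p\to0$ as $\theta\to\infty$.

Partition space–time into the cells
$$Q_n=\{(t,x):(\lambda t,\sqrt\lambda x)\in n+[0,1)^{d+1}\},$$
of volume $|Q|=\lambda^{-1-d/2}\le1$. For $(s,y)\in Q_m$,
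$$\|\tilde\rho\,K_{\cdot-s}(\cdot,y)\|_{L^q(Q_n)}\le C\tilde\rho(s,y)\,\lambda^{d/2}|Q|^{1/q}c_\theta(n-m).$$
The definition of $\beta$ says exactly that $\lambda^\beta|Q|^{1/\alpha}=\lambda|Q|=\lambda^{-d/2}$. So Hölder's inequality gives
$$\begin{aligned}\mathcal N(\mathbf 1_{Q_m}\tilde\rho\mathbf F)&\le\big(\lambda|Q|+\lambda^\beta|Q|^{1/\alpha}+\lambda^\beta|Q|^{1/\alpha_0}\big)|Q|^{-1/q}\|\tilde\rho w\|_{L^q(Q_m)}\\&\le3\lambda^{-d/2}|Q|^{-1/q}\|\tilde\rho w\|_{L^q(Q_m)}.\end{aligned}$$
The powers of $\lambda$ cancel, and Lemma 4 yields
$$\mathbb E\|\tilde\rho\,\mathcal K(\mathbf 1_{Q_m}\mathbf F)\|_{L^q(Q_n)}^p\le C\,c_\theta(n-m)^p\;\mathbb E\|\tilde\rho w\|_{L^q(Q_m)}^p .$$

Since $\mathcal N(\tilde\rho\mathbf F)<\infty$, the sum of these integrals over $m$ converges in probability in $L^q(Q_n)$ to $\tilde\rho\,\mathcal K\mathbf F$. Put $\Sigma(v)=\sum_n\mathbb E\|\tilde\rho v\|^p_{L^q(Q_n)}$. Subadditivity and Fatou's lemma give
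$$\Sigma(w)\le\Sigma(f)+C\sum_nc_\theta(n)^p\;\Sigma(w).$$
For $v\in\{w,f\}$, summing $\sup_{Q_n}e^{-p|x-j|}$ over the cells meeting $[0,T]\times\mathbb R^d$ gives
$$\Sigma(v)\le C\lambda^{1+d/2}\,\mathbb E\|\rho v\|_q^p.$$
In particular $\Sigma(w)<\infty$. So $\Sigma(w)\le2\Sigma(f)$ for a sufficiently large $\theta$ that does not depend on $\lambda$. Finally, $\mathbb E\|e^{-|x-j|}\rho w\|_q^p\le e^{p\theta\lambda\delta}\,\Sigma(w)$. ∎

## 3. The a priori bound

Assume the hypotheses of Theorem 1. By (4) and (H),
$$|\mathbf f(u)|\le C_\varepsilon(1+|u|)^{1+\varepsilon}\qquad\text{for every }\varepsilon>0. \tag{12}$$
We use the standard fact that a stochastic convolution defined at every point has a predictable modification [5, Lemma 6.2].

Let $\mathbf f_n$ be $\mathbf f$ with both components truncated at $\pm n$. Let $K^n_t(x,y)=G_t(x,y)\mathbf 1_{\{t>1/n,\ |y|<n\}}$. The delay equation
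$$u_n=U_0+\mathcal K^n\mathbf f_n(u_n)$$
is solved successively on time intervals of length $1/n$, in the filtration of $N$. Only a bounded integrand on a bounded set enters, so $\|u_n-U_0\|_q<\infty$ a.s. by (9).

**Proposition 6.** For every $T$, the sequence $\|u_n\|_{(1)}$ is bounded in probability.

*Proof.* Write $u=u_n$. The constants below do not depend on $n,R,t,j$.

*Step 1: a barrier.* Let $\iota=0$ if $D$ is bounded and $\iota=1$ otherwise. Let $m=4m_0+4d/p$. For large constants $A$ and $R$, chosen in this order, set
$$\ell_0(x)=m\log(R+\iota|x|),\qquad\ell(t,x)=A^{-1}\log\Phi_{A^2t}\big(e^{A\ell_0(x)}\big).$$
Then $\ell(0,\cdot)=\ell_0$ and $\partial_t\ell=A\,h(e^{A\ell})$. For $t\le T$ and $R$ large, (H) gives
$$|\nabla\ell|=\frac{h(e^{A\ell})}{h(e^{A\ell_0})}|\nabla\ell_0|\le\iota\,m\,\frac{h\big(\Phi_{A^2T}((R+|x|)^{Am})\big)}{R+|x|}\le1 .$$
By (11) and the choice of $m$, $\|e^{-\ell}u\|_q<\infty$ a.s. Define
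$$\tau=T\wedge\inf\{t:\|e^{-\ell}u\mathbf 1_{[0,t]}\|_q\ge1\},\qquad\hat u=u\mathbf 1_{[0,\tau]}.$$
Since $\ell$ is increasing in time and $1$-Lipschitz in space,
$$\|\hat u\mathbf 1_{[0,s]}\|_{(1,j)}\le e^{\ell(s,j)}\qquad(s\le T,\ j\in\mathbb R^d). \tag{13}$$

*Step 2: improving (13).* Let $J$ be the set of $j\in\mathbb Z^d$ such that $j+[0,1)^d$ meets $D$. We claim that, for suitable $A$,
$$\mathbb E\|\hat u\mathbf 1_{[0,t]}\|_{(4,j)}^p\le Ce^{p\ell(t,j)/2}\qquad(t\le T,\ j\in J). \tag{14}$$
Put $M=\ell(t,j)$ and $\Lambda=e^{AM/8}$. Let $t_1\ge0$ be the first time at which $\ell(t_1,j)\ge M/8$. By (13) and the equation for $\ell$,
$$\|\hat u\mathbf 1_{[0,t_1]}\|_{(1,j)}\le e^{M/8},\qquad h(\Lambda)(t-t_1)\le M/A. \tag{15}$$
The first inequality is trivial when $t_1=0$.

Let $w=\hat u\mathbf 1_{(t_1,t]}$, and split
$$\mathbf f_n(u)\mathbf 1_{[0,t\wedge\tau]}=\mathbf F+\mathbf F',\qquad\mathbf F=(B,S)=\mathbf f_n(u)\mathbf 1_{\{1\le|w|\le\Lambda\}}.$$
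By (4), $|B|\le\lambda|w|$ and $|S|\le\lambda^\beta|w|$ with $\lambda=2^{1+1/\beta}h(\Lambda)$.

Require $A\ge16\gamma/(\gamma-1)$. Where $|w|>\Lambda$, (12) gives
$$|\mathbf f(u)|\le C\Lambda^{-(\gamma-1)/2}|w|^\gamma\le C(e^{-M}|w|)^\gamma.$$
Hence $|\mathbf F'|\le CV^\gamma$, where $V=1+|\hat u|\mathbf 1_{[0,t_1]}+e^{-M}|w|$. By (13) and (15), $\|V\|_{(1,j)}\le Ce^{M/8}$.

Put $f=U_0+\mathcal K^n\mathbf F'$. Since $\gamma<2$ and $(1+|j|)^{m_0}\le Ce^{M/4}$, estimates (9)–(11) give $\mathbb E\|f\|_{(3,j)}^p\le Ce^{pM/4}$. Also $|w|\le|f|+|\mathcal K^n\mathbf F|$. Proposition 5 and (15) now yield
$$\mathbb E\|w\|_{(4,j)}^p\le C\,h(e^{AM/8})^{1+d/2}\,e^{C_1M/A}\,e^{pM/4},$$
where $C_1$ does not depend on $A$. Fix $A$ so that also $A\ge8C_1/p$. Since $h(r)=r^{o(1)}$, we have $h(e^{AM/8})^{1+d/2}\le Ce^{pM/8}$. Together with (15), this proves (14).

*Step 3: summation.* For $j\in J$ and integers $k\ge0$, consider the set
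$$\{t\le T:\ k\le\ell(t,j)-\ell_0(j)\le k+1\}\times(j+[0,1)^d).$$
These sets cover $(0,T)\times D$, and on each of them $e^{-\ell}\le Ce^{-\ell_0(j)-k}$. Apply (14) at the right endpoint of each nonempty time interval and sum:
$$\mathbb P(\tau<T)\le\mathbb E\|e^{-\ell}\hat u\|_q^p\le C\sum_{j\in J}\sum_{k\ge0}e^{-p(\ell_0(j)+k)/2}\le C\sum_{j\in J}(R+\iota|j|)^{-pm/2}.$$
The right side tends to $0$ as $R\to\infty$, because $pm/2>d$ and $J$ is finite when $\iota=0$. On $\{\tau=T\}$, (13) gives $\|u_n\|_{(1)}\le e^{\ell(T,0)}$. ∎

## 4. Proof of Theorem 1

### 4.1 Tightness

For an integer $T$ let $\mathcal E_T=\{v:\|v\|_{(4)}<\infty\}$. Define $\mathcal E_T$-valued kernels
$$\kappa(s,y)=e^{3|y|}G_{\cdot-s}(\cdot,y),\qquad\kappa_n(s,y)=e^{3|y|}K^n_{\cdot-s}(\cdot,y).$$
The Gaussian bound gives $\|\kappa(s,y)\|\le Ce^{-|y|}$ and $\sup_{s,y}\|\kappa-\kappa_n\|\to0$.

Each $\kappa_n$ has relatively compact range. To see this, note that the functions $G_{1/n}(\cdot,y)=P_{1/2n}G_{1/2n}(\cdot,y)$, $|y|<n$, are bounded in $H^1_0(D)$ and have uniformly Gaussian tails. By Rellich's theorem they are relatively compact in $L^2(D)$. Moreover, the map $(s,v)\mapsto\mathbf 1_{\{t>s+1/n\}}P_{t-s-1/n}v$ is continuous from $[0,T]\times L^2(D)$ to $\mathcal E_T$.

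Consequently $\kappa$ is a uniform limit of finitely-valued measurable kernels.

By Proposition 6 and (10), $\mathcal N(e^{-3|y|}\mathbf f_n(u_n))$ is bounded in probability. So (7) gives
$$u_n-U_0-\int\kappa\,e^{-3|y|}\mathbf f_n(u_n)\,dY\longrightarrow0\quad\text{in probability in }\mathcal E_T. \tag{16}$$
Replace $\kappa$ in this integral by a finitely-valued approximation. By (7), the error is small in probability, uniformly in $n$, and the new integral is bounded in probability in a finite-dimensional space.

Hence $(u_n)$ is tight in every $\mathcal E_T$. It is therefore tight in the Polish space $\mathcal X$ of functions on $(0,\infty)\times D$ whose restrictions lie in every $\mathcal E_T$.

### 4.2 Passage to the limit

View $N$ as a random Radon measure, with the vague topology. Let $\xi\in\mathbb R^{\mathbb N}$ list the values of $L$ on dyadic space–time cubes intersected with $(0,\infty)\times D$. Along a subsequence, $(u_n,N,\xi)$ converges in law. Denote the limit by $(u,N,\xi)$.

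The joint law of $(N,\xi)$ is unchanged, so $\xi$ still lists the values of the noise built from $N$. By lower semicontinuity and Proposition 6, $\|u\|_{(1)}<\infty$ a.s. for every $T$.

The restriction of $(u_n,N)$ to $(0,t)$ is independent of the restriction of $N$ to $(t,\infty)$. This independence passes to the limit. Thus $N$ is a Poisson random measure for the usual augmentation of the filtration generated by $(u,N)$.

Define averaging operators $\Pi_l$ as follows. On each left-open dyadic cube of side $2^{-l}$ in $(0,\infty)\times(-l,l]^d$, let $\Pi_lH$ be the average of $H$ over the cube immediately preceding it in time. Elsewhere let $\Pi_lH=0$. By Lebesgue's differentiation theorem, $\Pi_lu\to u$ a.e., so $u$ has a predictable representative.

Fix $\varphi\in C_c((0,T)\times D)$ and put $\psi(s,y)=\iint G_{t-s}(x,y)\varphi(t,x)\,dt\,dx$. Then $|\psi|\le Ce^{-c|y|^2}$. Set $\mathbf H_n=\psi\mathbf f_n(u_n)$ and $\mathbf H=\psi\mathbf f(u)$. By (16),
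$$\langle u_n-U_0,\varphi\rangle-\int\mathbf H_n\,dY\longrightarrow0\quad\text{in probability.} \tag{17}$$

Let $\mathcal Y$ be the Banach space of pairs with norm $\|e^{|y|}\mathbf H\|_{\bar\alpha}$. By Hölder's inequality, $\mathcal N\le C\|\cdot\|_{\mathcal Y}$. If $v_n\to v$ in $\mathcal E_T$, then $\psi\mathbf f_n(v_n)\to\psi\mathbf f(v)$ in $\mathcal Y$. This follows from Vitali's theorem, the continuity of $\mathbf f$, and the bound $|\mathbf f_n(v)|^{\bar\alpha}\le C(1+|v|)^q$. Hence $(u_n,\mathbf H_n,\xi)\to(u,\mathbf H,\xi)$ in law.

The operators $\Pi_l$, restricted to $(0,T)\times D$, are uniformly bounded on $\mathcal Y$ and converge strongly to the identity. The convergence is therefore uniform on compact sets. By tightness of $(\mathbf H_n)$ and (7),
$$\int(\mathbf H_n-\Pi_l\mathbf H_n)\,dY\longrightarrow0\qquad(l\to\infty)$$
in probability, uniformly in $n$. The same holds for $\mathbf H$.

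The integral $\int\Pi_l\mathbf H_n\,dY$ is a finite sum and a continuous function of $(\mathbf H_n,\xi)$. Letting $n\to\infty$ and then $l\to\infty$ in (17) gives $\langle u-U_0,\varphi\rangle=\int\mathbf H\,dY$ a.s. By Lemma 4 and a countable dense family of $\varphi$, equation (3) holds for a.e. $(\omega,t,x)$.

### 4.3 The equation at every point

Fix $t_0>0$. Let $\mu$ be either $\delta_{x_0}$ with $x_0\in D$, or $\phi(x)\,dx$. Put $\eta=1-d(q-1)/2>0$, and choose an integer $n$ with $n\eta\ge1+d/2$. On $(0,t_0)\times D$ define the integrable functions
$$W_k(s,y)=(t_0-s)^{k\eta-1}e^{k|y|/n}\,(g_{2(t_0-s)}*\mu)(y),\qquad1\le k\le n .$$
They satisfy $W_n\le Ce^{-2|y|}$ and $W_k(0,y)\le Ce^{-2|y|}$.

For $1\le q'\le q$ and $t\le t_0$ we have $e^{|x|}g_t(x)^{q'}\le Ct^{\eta-1}g_{2t}(x)$. The semigroup property and the beta integral then give
$$\begin{aligned}\|G_{\cdot-s}(\cdot,y)\|^{q'}_{L^{q'}(W_k)}&\le Ce^{-|y|/n}W_{k+1}(s,y)\qquad(1\le k<n),\\ \|G_{t_0-s}(\cdot,y)\|^{q'}_{L^{q'}(\mu)}&\le Ce^{-|y|/n}W_1(s,y).\end{aligned} \tag{18}$$

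Choose $\bar\alpha<q_0<q_1<\dots<q_n=q$. We show by downward induction that $u\in L^{q_k}(W_k)$ a.s. for $1\le k\le n$. For $k=n$ this follows from $\|u\|_{(1)}<\infty$.

Suppose it holds for $k+1$, where $k\ge0$. By (12), $\mathbf f(u)\in L^{q_k}(W_{k+1})$. Hölder's inequality then gives
$$\mathcal N\big((e^{-|y|/n}W_{k+1})^{1/q_k}\,\mathbf f(u)\big)<\infty\quad\text{a.s.} \tag{19}$$
If $k\ge1$, then (18), (19) and Lemma 4 give $u-U_0\in L^{q_k}(W_k)$. Also $U_0\in L^{q_k}(W_k)$, by Minkowski's inequality and (18) at $s=0$. This completes the induction, and in particular proves (19) for $k=0$.

Take $\mu=\delta_{x_0}$. Then (19) with $k=0$ and the second line of (18) prove (2) at $(t_0,x_0)$. So the right side of (3) is defined at every point. Replace $u$ by a predictable modification of that right side. This changes $u$ only on a $\mathbb P\otimes\mathrm{Leb}$-null set, so the integrals are unchanged. The new $u$ is a tempered mild solution.

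Now take $\mu=\phi\,dx$. The same two bounds and Lemma 4 show that (3) at time $t_0$ also holds as an identity in $L^{q_0}(D,\phi\,dx)\subset L^1(D,\phi\,dx)$.

### 4.4 The state process

Let $r>d/2$. Since $\Delta(\phi^2)\le C\phi^2$, we have $g_t*\phi^2\le e^{2ct}\phi^2$ for some $c$. Together with $(P_tv)^2\le g_t*v^2$, this shows that $P_t$ extends to a $C_0$-semigroup on $\mathbb H_{-r}$ with $\|P_t\|\le e^{ct}$.

For $t\le2$ we have $\|\phi\,G_t(\cdot,y)\|_{L^2}\le Ct^{-d/4}\phi(y)$. Hence $L^1(D,\phi\,dx)$ embeds continuously in $\mathbb H_{-r}$. By dominated convergence, $\delta_y:=\lim_{\varepsilon\downarrow0}G_\varepsilon(\cdot,y)$ exists in $\mathbb H_{-r}$. It satisfies $\|\delta_y\|_{-r}\le C\phi(y)$ and $P_t\delta_y=G_t(\cdot,y)$. We identify $u_0$ with $\int\delta_y\,u_0(dy)$.

By (10), $\mathcal N(\phi\,\mathbf f(u))<\infty$ a.s. A separable Hilbert space is isometric to an $L^2$ space, so Lemma 4 defines
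$$Z_t=\int_0^t\!\!\int_D\delta_y\,\mathbf f(u)\,dY.$$
By (8), $Z$ is the sum of a locally square-integrable martingale, an absolutely continuous process and a step process.

Kotelenez's theorem ([11]; see [15, §9.4]) states the following. On a separable Hilbert space, the convolution of a $C_0$-semigroup satisfying $\|P_t\|\le e^{ct}$ with a càdlàg square-integrable martingale has a càdlàg modification. The other two parts of $Z$ give càdlàg convolutions pathwise. After localization,
$$X_t=P_tu_0+\int_0^tP_{t-s}\,dZ_s$$
therefore has a càdlàg modification.

Apply the embedding $L^{q_0}(D,\phi\,dx)\to\mathbb H_{-r}$ to the identity at the end of §4.3. This gives $X_t=u(t,\cdot)$ a.s. for each $t>0$.

Finally, let $\varphi$ be as in Theorem 1 and $v\in L^2(D)$. The function $F(t)=\langle P_tv,\varphi\rangle$ has derivatives $F^{(i)}(t)=\langle P_tv,(\Delta/2)^i\varphi\rangle$. Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. For an integer $k>r/2$, Taylor's formula gives
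$$|\langle v,\varphi\rangle|\le\int_0^1t^{k-1}|(\chi F)^{(k)}(t)|\,dt\le C\|v\|_{-r}.$$
So the pairings in (5) are continuous on $\mathbb H_{-r}$. The identity
$$\langle P_tv,\varphi\rangle=\langle v,\varphi\rangle+\tfrac12\int_0^t\langle P_sv,\Delta\varphi\rangle\,ds$$
extends to all $v\in\mathbb H_{-r}$. Insert it in the definition of $X_t$, and interchange the integrals using Lemma 4 with $\mathcal E=L^2(0,t)$. This proves (5) for each $t$. Both sides are càdlàg, so (5) holds for all $t$ simultaneously. ∎

## 5. Proof of Theorem 2

By (3), two mild solutions that agree a.e. are modifications of each other. So it suffices to prove equality a.e.

**Uniqueness in (a).** Let $u,v$ be tempered mild solutions, fix $T$, and put $V=e+|u|+|v|$. By Hölder's inequality we can choose $q$ as in §2 and $a\geq0$ so that $\|V\|_{(a)}<\infty$ a.s.

Suppose that $u=v$ a.e. up to a deterministic time $t_1\in[0,T)$. Let $\tau$ be the first time at which $\|V\mathbf 1_{[0,t]}\|_{(a)}$ reaches $R$, capped at $T$. Put
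$$w=(u-v)\mathbf 1_{(t_1,(t_1+\delta)\wedge\tau]}.$$
On the same random interval, split $\mathbf f(u)-\mathbf f(v)=\mathbf F+\mathbf F'$ according to whether $\mathsf L\le M$ or $\mathsf L>M$, where $M\ge1$. By (6), $\mathbf F$ satisfies the bounds of Proposition 5 with $\lambda=CM$.

Let $c=(\gamma-1)/2\in(0,\frac12)$. On $\{\mathsf L>M\}$,
$$|\mathbf F'|\le C|u-v|e^{c\mathsf L}\le Ce^{-cM}|u-v|\big(V+|u-v|^{-1}\big)^{2c}\le Ce^{-cM}V^\gamma .$$
Apply Proposition 5 with $\rho=e^{-(2a+1)|x|}$, $K=G$ and $f=\mathcal K\mathbf F'$. By (9) and (10),
$$\mathbb E\|w\|_{(2a+2)}^p\le C\,R^{\gamma p}M^{1+d/2}e^{(C_2\delta-cp)M},$$
where $C_2$ does not depend on $R$, $M$ or $t_1$.

Take $\delta=cp/(2C_2)$. Letting $M\to\infty$ and then $R\to\infty$ gives $u=v$ a.e. up to time $(t_1+\delta)\wedge T$. Starting from $t_1=0$, finitely many steps reach $T$.

**Strong existence in (a).** Condition (6) implies continuity. Taking $v=0$ in (6) gives (4) with $h(r)=C\log(e+r)$.

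Take any two subsequences of $(u_n)$ and apply §§4.1–4.3 to them jointly. A further subsequence converges in law to a pair of tempered mild solutions with a common filtration and noise. By uniqueness, the limit law is carried by the diagonal of $\mathcal X^2$.

The Gyöngy–Krylov criterion [9, Lemma 1.1] says that this property is equivalent to convergence in probability. So $u_n$ converges in probability in $\mathcal X$ on the original space. The limit is adapted to the filtration of $N$, and §§4.2–4.4 apply to it.

**Part (b).** Let $u,v$ be any mild solutions that agree a.e. up to a time $t_1\ge0$. Fix $\delta>0$ and put
$$T=t_1+\delta,\qquad\rho(t,x)=e^{-|x|^2/4(T-t)},\qquad\mathbf F=\mathbf f(u)-\mathbf f(v).$$
For $t_1<s<T$,
$$\rho(s,y)\le e^{-|y|^2/4\delta}\le C\,g_{T+2\delta-s}(y).$$
So condition (2) at the single point $(T+2\delta,0)$ gives $\mathcal N(\rho\mathbf F)<\infty$ a.s.

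We have $u-v=\mathcal K\mathbf F$ with $K=G$. As noted before (9), this implies $\|\rho(u-v)\|_q<\infty$ a.s. Proposition 5, with $f=0$ and $\lambda$ large enough, shows that $u=v$ a.e. up to time $T$. Iterating from $t_1=0$ completes the proof. ∎

Since $\delta$ is arbitrary, (b) also holds for solutions defined on a finite time interval.

## 6. Proof of Theorem 3

Suppose that $u$ is a mild solution on $(0,T]\times D$. Define the predictable $[0,\infty]$-valued field
$$\underline u(t,x)=\int_{s<t}G_{t-s}(x,y)\,\sigma(u(s,y))\,z\,N(ds,dy,dz).$$
At each point, $\underline u\le u<\infty$ a.s. The predictable set $\{u<\underline u\}$ is therefore $\mathbb P\otimes\mathrm{Leb}$-null, so a.s. it contains no atom of $N$.

Fix a closed cube $Q\subset D$. By the standard interior lower bound for the killed heat kernel, there is $c>0$ such that
$$G_t(x,y)\ge c\,t^{-d/2}\qquad\text{for }x,y\in Q,\quad|x-y|^2/d\le t\le T. \tag{20}$$
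Define $\varepsilon$ by $\varepsilon^{-\beta}ce^{-d}=e$, and put $\lambda_k=\varepsilon h(He^k)$ for $k\ge0$. Since $\int^\infty dr/(rh(r))<\infty$, we can choose $H$ so large that

- $\lambda_0\ge1$,
- $\lambda_0^{-1/2}$ is less than the side of $Q$,
- $3\sum_k\lambda_k^{-1}\le T/4$.

We construct a chain of atoms $(s_k,y_k,z_k)$ of $N$. Let $(s_0,y_0,z_0)$ be the first atom with $y_0\in Q$ and $z_0\ge He^d/c$. Given the $k$-th atom, choose measurably a cube $Q_k\subset Q$ of side $\lambda_k^{-1/2}$ containing $y_k$. Let the next atom be the first one with
$$s>s_k+\lambda_k^{-1},\qquad y\in Q_k,\qquad z>\lambda_k^{-(1+d/2)/\alpha}.$$
Such atoms arrive at rate $\lambda_k$. By the strong Markov property, $s_{k+1}-s_k=(1+E_k)/\lambda_k$, where the $E_k$ are independent standard exponential variables, independent of $s_0$.

Consider the event
$$s_0\le T/4,\qquad E_0+\dots+E_k\le2(k+1)\quad\text{for all }k.$$
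It has positive probability, since the second condition has probability at least $1/2$ by the maximal inequality for averages. We work on this event. Because $\lambda_k$ is nondecreasing, summation by parts gives $\sum_k(1+E_k)/\lambda_k\le3\sum_k\lambda_k^{-1}$. Hence $s_k\le T/2$ for all $k$.

Put $M_k=\sigma(u(s_k,y_k))z_k$ and $\theta_k=ce^{-dE_k/2}$. We claim that
$$M_k\ge z_0\,\varepsilon^{-\beta k}\,\theta_0\cdots\theta_{k-1}.$$
For $k=0$ this holds because $\sigma\ge1$. If it holds for $k$, then
$$\theta_kM_k\ge z_0\,\varepsilon^{-\beta k}(ce^{-d})^{k+1}\ge He^k.$$
By (20) and $1+E_k\le e^{E_k}$,
$$u(s_{k+1},y_{k+1})\ge G_{s_{k+1}-s_k}(y_{k+1},y_k)\,M_k\ge\lambda_k^{d/2}\theta_kM_k\ge He^k.$$
Therefore, by the definition of $\beta$,
$$M_{k+1}\ge\lambda_k^{d/2}\theta_kM_k\;h(He^k)^\beta\;\lambda_k^{-(1+d/2)/\alpha}=\varepsilon^{-\beta}\theta_kM_k .$$
This proves the claim, and it shows that $M_{k+1}\ge\varepsilon^{-\beta}He^k\to\infty$.

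The kernel $G$ is bounded below by a positive constant on $[T/2,T]\times Q\times Q$. So, for fixed $x\in Q$, with positive probability
$$\underline u(T,x)\ge\sup_kG_{T-s_k}(x,y_k)\,M_k=\infty.$$
This contradicts $\underline u(T,x)<\infty$ a.s. ∎
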